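\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}

\begin{document}

\title[Explicit solutions with limit Sobolev regularity]{Explicit solutions with limit Sobolev regularity for Dirichlet and Neumann problems on $C^{1}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costabel proved that in every dimension $d\ge2$ there is a bounded $C^{1}$ domain on which the Dirichlet and Neumann problems for the Laplacian, with suitable bounded right hand sides, have solutions lying in none of the spaces $W^{1+1/p+\eps,p}$, $1\le p<\infty$, $\eps>0$. We give a short and elementary proof. The plane domain is the image of the unit disk under a conformal map with lacunary derivative, and the solutions are two polynomials transported by this map. Rotation about an axis gives the other dimensions.
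\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The energy spaces for the time-harmonic Maxwell equations in a domain $\Omega\subset\R^{3}$ are
\[
 X_{N}=H(\div,\Omega)\cap H_{0}(\curl,\Omega),\qquad
 X_{T}=H_{0}(\div,\Omega)\cap H(\curl,\Omega).
\]
Their elements have $H^{\frac12}$ regularity on every bounded Lipschitz domain \cite{Co90}, and on a Lipschitz polyhedron the exponent $\frac12$ can always be raised a little \cite{ABDG}. Costabel \cite{Co19} discovered that a $C^{1}$ boundary does not guarantee any such gain. The purpose of this note is to give a simpler proof of his result, in which the non-regular fields are written down explicitly.

\begin{proposition}\label{P:XNXT}
For a suitable bounded $C^{1}$ domain $\Omega\subset\R^{3}$, each of $X_{N}$ and $X_{T}$ contains a curl-free field $u$ such that $u$ and $\div u$ are continuous on $\overline\Omega$, while $u\notin H^{\frac12+\eps}(\Omega;\C^{3})$ for every $\eps>0$.
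\end{proposition}

As in \cite{Co19}, these fields are gradients of solutions of the problems
\begin{align}
\label{E:Dir}
 \Delta v&=g\quad\text{in }\Omega, & v&=0\quad\text{on }\partial\Omega,\\
\label{E:Neu}
 \Delta v&=g\quad\text{in }\Omega, & \partial_{n}v&=0\quad\text{on }\partial\Omega,
\end{align}
which we consider on a bounded $C^{1}$ domain $\Omega\subset\R^{d}$. Solutions are meant in the variational sense in $H^{1}(\Omega)$. They are unique, up to an additive constant in the case of \eqref{E:Neu}. By the classical divergence theorem, a function in $C^{1}(\overline\Omega)\cap C^{2}(\Omega)$ that satisfies \eqref{E:Dir} or \eqref{E:Neu} pointwise, with $g$ bounded, is a variational solution.

For $0<s<1$, the space $W^{s,p}(\Omega)$ consists of the scalar or vector functions $u\in L^{p}(\Omega)$ for which
\begin{equation}\label{E:semi}
 |u|_{s,p;\Omega}=\Big(\int_{\Omega}\int_{\Omega}
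 \frac{|u(x)-u(y)|^{p}}{|x-y|^{d+sp}}\,dx\,dy\Big)^{\frac1p}
\end{equation}
is finite. For $t>0$, $v\in W^{1+t,p}(\Omega)$ means that $v$ and $\nabla v$ are in $W^{t,p}(\Omega)$. One reads off from \eqref{E:semi} that for $0<s<1$ the space $W^{s,p}$ contains the Lipschitz functions, and that it is preserved by multiplication with them and by bi-Lipschitz changes of variables. We also use the standard embeddings on bounded Lipschitz domains \cite[\S\S2, 5, 6]{DPV}
\begin{equation}\label{E:emb}
 W^{t,p}\subset W^{s,p}\quad(0<s<t),\qquad
 W^{\eps,1}\subset L^{d/(d-\eps)}\quad(0<\eps<1).
\end{equation}

The regularity theory for \eqref{E:Dir} and \eqref{E:Neu} on Lipschitz domains goes back to Jerison and Kenig \cite{JK81,JK95}. For instance, on a $C^{1}$ domain with smooth $g$, the solution of \eqref{E:Dir} lies in $W^{t,p}(\Omega)$ whenever $1<p<\infty$ and $t<1+\frac1p$. The theorem to be proved here says that this threshold cannot be crossed.

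\begin{theorem}[{Costabel \cite[Theorem~1.2]{Co19}}]\label{T:main}
Let $d\ge2$. There is a bounded $C^{1}$ domain $\Omega\subset\R^{d}$ on which each of the problems \eqref{E:Dir} and \eqref{E:Neu} is solvable for some $g\in L^{\infty}(\Omega)$ whose solutions $v\in H^{1}(\Omega)$ satisfy
\begin{equation}\label{E:goal}
 v\notin W^{1+\frac1p+\eps,p}(\Omega)\qquad\text{for all }1\le p<\infty,\ \eps>0.
\end{equation}
\end{theorem}

\begin{remark}\label{R:g}
Our examples have $g\in C(\overline\Omega)$ and $v\in C^{1}(\overline\Omega)$, so Proposition~\ref{P:XNXT} is the case $d=3$, $p=2$, $u=\nabla v$. In Section~\ref{S:poly}, which is not needed for the theorem, we show that on the same domains one can also take $g=1$ for \eqref{E:Dir}, and $g=x_{1}$ for both problems. For the Neumann problem in dimension $d\ge3$, the right hand side obtained in \cite{Co19} is H\"older continuous.
\end{remark}

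\begin{remark}\label{R:reduce}
To obtain \eqref{E:goal}, it suffices to prove
\begin{equation}\label{E:goal2}
 \nabla v\notin W^{s,p}(\Omega)\qquad\text{for all }1<p<\infty,\ \tfrac1p<s<1.
\end{equation}
Indeed, let $\nabla v\in W^{\frac1p+\eps,p}(\Omega)$. By \eqref{E:emb} we may decrease $\eps$, and for $p>1$ this contradicts \eqref{E:goal2}. For $p=1$ and $\eps<1$, put $q=d/(d-\eps)>1$. Then \eqref{E:emb} gives $\nabla v\in W^{1,q}(\Omega)\subset W^{s,q}(\Omega)$ for all $0<s<1$, again contradicting \eqref{E:goal2}.
\end{remark}

The proof in \cite{Co19} extends a construction of Filonov \cite{Fi97}. It builds the boundary from a Fourier series with doubly exponential frequencies, tuned so that a singular integral diverges at every point. The fractional trace theorem then shows that a solution with too much regularity satisfies both boundary conditions, and Green's formula excludes this. The Neumann example for $d\ge3$ requires a capped cylinder, a cut-off function and a regularity theorem for the plane solution. For the Dirichlet problem there is a second route: Cioica-Licht and Weimar \cite[\S3.1]{CW} deduce the sharpness of $1+\frac1p$ from the $W^{2,1}$ counterexample of \cite[Theorem~1.2(b)]{JK95}, using Besov regularity theory and interpolation.

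We put the lacunary series into the derivative $f$ of a conformal map instead. The solutions are then explicit, and the chain rule shows that extra regularity of a solution would pass to $f$ inside the disk, where the size of the Taylor coefficients rules it out. No trace theorem and no elliptic regularity theory enter the proof of Theorem~\ref{T:main}, and different frequencies never have to be estimated against each other. We do not reprove the additional fact from \cite{Co19} that on the domains constructed there, every function in $W^{1+\frac1p+\eps,p}$ with zero trace has zero normal derivative.

The use of a lacunary series, and of a relation $af=b$ between a rough function $f$ and more regular functions $a,b$, is taken from Filonov and Costabel. Conformal transplantation is a classical tool for plane boundary value problems; see \cite{KZ} for other counterexamples obtained with it. To our recollection it also underlies the $W^{2,1}$ example in \cite[\S6]{JK95}. The relation between the Sobolev regularity of a Riemann map and the smoothness of the boundary is studied in \cite{APS}. None of these results is used below.

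\section{A lacunary power series}\label{S:f}

Let $\D$ be the open unit disk in $\C=\R^{2}$, and set
\begin{equation}\label{E:f}
 f(z)=1+\sum_{k=2}^{\infty}\frac{z^{2^{k}}}{k^{2}}\,.
\end{equation}
This function is holomorphic in $\D$ and continuous on $\overline\D$, and $|f-1|\le\frac{\pi^{2}}6-1<\frac23$.

\begin{lemma}\label{L:f}
Let $1<p<\infty$ and $\frac1p<s<1$. Then $|f|_{s,p;\D\cap B}=\infty$ for every open disk $B$ centered at a point of $\partial\D$.
\end{lemma}

\begin{proof}
We first show that $|f|_{s,p;\D}=\infty$. For $m=2^{k}$, $k\ge2$, we have
\[
 k^{-2}z^{m}=\frac1{2\pi}\int_{0}^{2\pi}f(e^{it}z)\,e^{-imt}\,dt .
\]
The seminorm on $\D$ is invariant under rotations, so Minkowski's inequality gives $k^{-2}|z^{m}|_{s,p;\D}\le|f|_{s,p;\D}$. In the double integral for $|z^{m}|_{s,p;\D}$, keep only the pairs $(z,w)$ with
\[
 1-\tfrac1m<|z|<1,\qquad \big|w-(1-\tfrac3m)\tfrac{z}{|z|}\big|<\tfrac1m\,.
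\]
They form a set of measure at least $m^{-3}$, on which $|z-w|<\frac4m$ and
\[
 |z^{m}-w^{m}|\ge(1-\tfrac1m)^{m}-(1-\tfrac2m)^{m}\ge\tfrac14-e^{-2}>\tfrac1{10}\,.
\]
Hence $|z^{m}|_{s,p;\D}^{p}\ge10^{-p}(m/4)^{2+sp}\,m^{-3}$, and with $c=c(s,p)>0$ we get
\[
 |f|_{s,p;\D}\ge c\,k^{-2}\,2^{k(s-\frac1p)}\longrightarrow\infty\qquad(k\to\infty).
\]

We localize by the classical argument showing that $\partial\D$ is a natural boundary for such a series. Suppose that $|f|_{s,p;\D\cap B}<\infty$. If $\zeta^{2^{j}}=1$, then $f(\zeta z)-f(z)$ is a polynomial, so $|f|_{s,p;\D\cap\zeta B}<\infty$ as well. For large $j$ the disks $\zeta B$ cover $\partial\D$. Together with a disk $\{|z|<r\}$, $r<1$, on which $f$ is Lipschitz, they form a finite open cover of $\overline\D$. Any two sufficiently close points of $\D$ lie in one member of this cover, and on all other pairs the integrand in \eqref{E:semi} is bounded. Thus $|f|_{s,p;\D}<\infty$, a contradiction.
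\end{proof}

\section{The example in the plane}\label{S:d=2}

Define
\[
 \Phi(z)=3i+\int_{0}^{z}f(w)\,dw\quad(z\in\overline\D),\qquad \omega=\Phi(\D).
\]
A difference quotient of $\Phi$ is the mean value of $f$ over a segment, so that, as in the Noshiro--Warschawski univalence criterion,
\begin{equation}\label{E:bilip}
 \tfrac13|z-w|\le|\Phi(z)-\Phi(w)|\le\tfrac53|z-w|\qquad(z,w\in\overline\D).
\end{equation}
Moreover $\Phi'=f$ is continuous and has no zero on $\overline\D$. Therefore $\omega$ is a $C^{1}$ domain, bounded by the regular $C^{1}$ Jordan curve $\theta\mapsto\Phi(e^{i\theta})$, and $\Phi^{-1}\in C^{1}(\overline\omega)$. The constant $3i$ places $\overline\omega$ in the strip $\{y\in\R^{2}\mid1<y_{2}<5\}$, which will be convenient in Section~\ref{S:d>2}.

\begin{proposition}\label{P:chain}
Let $1<p<\infty$ and $\frac1p<s<1$. Let $V\in C^{1}(\overline\D)$ be real-valued with $\nabla V\in W^{s,p}(\D)$, and assume that $\nabla V(z_{0})\ne0$ for some $z_{0}\in\partial\D$. Then $v=V\circ\Phi^{-1}$ satisfies $\nabla v\notin W^{s,p}(\omega)$.
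\end{proposition}

\begin{proof}
With $\partial=\frac12(\partial_{1}-i\partial_{2})$, put $a=(\partial v)\circ\Phi$ and $b=\partial V$. Since $\Phi$ is holomorphic, the chain rule reads
\[
 af=b\qquad\text{in }\D .
\]
As $V$ is real, $b(z_{0})\ne0$. Hence $|a|\ge c>0$ on $\D\cap B$ for a small disk $B$ centered at $z_{0}$. The identity
\[
 a(z)\big(f(z)-f(w)\big)=b(z)-b(w)-f(w)\big(a(z)-a(w)\big)
\]
now gives $c\,|f|_{s,p;\D\cap B}\le|b|_{s,p;\D}+2\,|a|_{s,p;\D}$. By Lemma~\ref{L:f} we must have $|a|_{s,p;\D}=\infty$, and by \eqref{E:bilip} this means $|\partial v|_{s,p;\omega}=\infty$.
\end{proof}

We apply this to two polynomials, written in polar coordinates $z=re^{i\theta}$ as
\[
 V_{D}=r^{2}-1,\qquad V_{N}=(r^{3}-3r)\cos\theta .
\]

\begin{corollary}\label{C:plane}
The functions $v_{D}=V_{D}\circ\Phi^{-1}$ and $v_{N}=V_{N}\circ\Phi^{-1}$ belong to $C^{1}(\overline\omega)\cap C^{\infty}(\omega)$. They solve \eqref{E:Dir} and \eqref{E:Neu}, respectively, on $\omega$, with the right hand sides
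\[
 g_{D}=\frac{4}{|f|^{2}}\circ\Phi^{-1},\qquad
 g_{N}=\frac{8\Re z}{|f|^{2}}\circ\Phi^{-1},
\]
which are continuous on $\overline\omega$. Both solutions satisfy \eqref{E:goal2}.
\end{corollary}

\begin{proof}
We have $\Delta V_{D}=4$ and $\Delta V_{N}=8\Re z$, and $V_{D}=\partial_{r}V_{N}=0$ for $r=1$. For $v=V\circ\Phi^{-1}$, conformality gives
\[
 (\Delta v)\circ\Phi=|f|^{-2}\Delta V\ \text{ in }\D,\qquad
 (\partial_{n}v)\circ\Phi=|f|^{-1}\partial_{r}V\ \text{ on }\partial\D .
\]
This yields the equations and the boundary conditions. Finally $\nabla V_{D}(i)=(0,2)$ and $\nabla V_{N}(i)=(-2,0)$, so Proposition~\ref{P:chain} applies for all $s$ and $p$ in \eqref{E:goal2}.
\end{proof}

In view of Remark~\ref{R:reduce}, this proves Theorem~\ref{T:main} for $d=2$, with $\Omega=\omega$.

\section{Higher dimensions by rotation}\label{S:d>2}

For $d\ge3$ write $x=(x_{1},x')\in\R\times\R^{d-1}$, and set
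\[
 P(x)=(x_{1},|x'|),\qquad \Omega=P^{-1}(\omega).
\]
Away from the $x_{1}$-axis we have the smooth coordinates $x=(y_{1},y_{2}\sigma)$, with $y_{2}>0$, $\sigma\in S^{d-2}$ and $dx=y_{2}^{d-2}dy\,d\sigma$. In these coordinates $\Omega$ is $\omega\times S^{d-2}$. Since $1<y_{2}<5$ on $\overline\omega$, it is a bounded connected open set with $C^{1}$ boundary.

Let $v_{0}$ be $v_{D}$ or $v_{N}$, and let $v=v_{0}\circ P\in C^{1}(\overline\Omega)\cap C^{\infty}(\Omega)$. Then
\[
 \Delta v=\Big(\Delta v_{0}+\frac{d-2}{y_{2}}\,\partial_{2}v_{0}\Big)\circ P\ \text{ in }\Omega,\qquad
 \partial_{n}v=(\partial_{n}v_{0})\circ P\ \text{ on }\partial\Omega .
\]
So $v$ solves \eqref{E:Dir} or \eqref{E:Neu}, respectively, with $g\in C(\overline\Omega)$. It remains to check that for $0<s<1$ and any $v_{0}\in C^{1}(\overline\omega)$, the function $v=v_{0}\circ P$ satisfies
\begin{equation}\label{E:descend}
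 \nabla v\in W^{s,p}(\Omega)\ \Longrightarrow\ \nabla v_{0}\in W^{s,p}(\omega).
\end{equation}

Let $\nabla v\in W^{s,p}(\Omega)$ and $h=\nabla v_{0}$. Then $h\circ P=(\partial_{1}v,\frac{x'}{|x'|}\cdot\nabla_{x'}v)$ is in $W^{s,p}(\Omega)$, because $x'/|x'|$ is Lipschitz on $\Omega$. In the double integral for $h\circ P$, keep only the pairs of points $(y_{1},y_{2}\sigma)$, $(\eta_{1},\eta_{2}\tau)$ with $|\sigma-\tau|<|y-\eta|$. Two such points are at distance at most $6|y-\eta|$. For fixed $y,\eta\in\omega$, the admissible $(\sigma,\tau)$ have measure at least $c\,|y-\eta|^{d-2}$, with $c=c(d)>0$. Therefore
\[
 |h\circ P|_{s,p;\Omega}^{p}
 \ge c\int_{\omega}\int_{\omega}\frac{|h(y)-h(\eta)|^{p}}{(6|y-\eta|)^{d+sp}}\,|y-\eta|^{d-2}\,dy\,d\eta
 =\frac{c}{6^{d+sp}}\,|h|_{s,p;\omega}^{p}\,,
\]
which proves \eqref{E:descend}. By Corollary~\ref{C:plane}, both solutions on $\Omega$ satisfy \eqref{E:goal2}, and Theorem~\ref{T:main} is proved in all dimensions.\qed

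\section{Complement: polynomial right hand sides}\label{S:poly}

One can prescribe $g$ instead of $v$ at the price of quoting the classical $L^{q}$ regularity on the disk: a variational solution of \eqref{E:Dir} or \eqref{E:Neu} on $\D$ with right hand side in $L^{q}(\D)$, $2\le q<\infty$, belongs to $W^{2,q}(\D)$ \cite[\S2.4]{Gr}.

\begin{proposition}\label{P:poly}
Let $\Omega\subset\R^{d}$, $d\ge2$, be the domain constructed above. Then \eqref{E:goal} holds for the solution of \eqref{E:Dir} with $g=1$ or $g=x_{1}$, and for the solutions of \eqref{E:Neu} with $g=x_{1}$.
\end{proposition}

\begin{proof}
Since $\Phi(-\bar z)=-\overline{\Phi(z)}$, the domain is symmetric in $x_{1}$. Thus $\int_{\Omega}x_{1}\,dx=0$ and the Neumann problem is solvable; we take its solution with mean value zero. By uniqueness, $v$ is in all cases real and, for $d\ge3$, invariant under orthogonal transformations of $x'$. Hence $v=v_{0}\circ P$ with $v_{0}\in H^{1}(\omega)$. For $d=2$ read $P$ as the identity.

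Test functions of the form $(y_{2}^{2-d}\varphi)\circ P$ show that $v_{0}$ is a variational solution on $\omega$, with the same boundary condition and the right hand side $g_{0}=g-(d-2)y_{2}^{-1}\partial_{2}v_{0}$. By the conformal invariance of the Dirichlet integral, $V=v_{0}\circ\Phi$ solves the corresponding problem on $\D$, with
\[
 |\Delta V|=|f|^{2}\,|g_{0}\circ\Phi|\le C(1+|\nabla V|).
\]
The regularity theorem first gives $V\in H^{2}(\D)$, hence $\nabla V\in L^{q}(\D)$ for all $q<\infty$, and then $V\in W^{2,q}(\D)$ for all $q<\infty$. In particular $V\in C^{1}(\overline\D)$, and $\nabla V\in W^{s,p}(\D)$ for all $s$ and $p$ in \eqref{E:goal2}.

If \eqref{E:goal2} failed, then \eqref{E:descend} and Proposition~\ref{P:chain} would give $\nabla V=0$ on $\partial\D$. On $\partial\Omega$ we would then have $\nabla v=0$ and $v=c$ for some constant $c$. The field $g\nabla v-(v-c)\nabla g$, which is continuous on $\overline\Omega$ and smooth in $\Omega$, would vanish on $\partial\Omega$ and have divergence $g^{2}$. This is impossible, since $\int_{\Omega}g^{2}\,dx>0$. (This last step is the one used in \cite[Corollary~3.2]{Co19}.)
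\end{proof}

\end{document}
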